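\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{\Large\bfseries Submodular decompositions: short proofs of the\\[0.25em]
scalar criterion and the planar cut formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Wang, and Yue (arXiv:2610.40032) recently settled two questions of
B\'erczi, Geh\'er, Imolay, Lov\'asz, and Schwarcz. Their main theorem states
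that a continuous function of Lebesgue measure is a difference of two bounded
submodular set functions exactly when it comes from a difference of two
continuous concave functions. It yields a set function of bounded variation
with no such decomposition. We give a short, self-contained proof in which
each concave component is defined by one formula, an average over arcs of a
circle. No finite partitions, interpolation, or compactness are needed, and
the same argument covers discontinuous profiles. We also give a short proof
of their triangle-packing formula for cut functions of $K_5$-free graphs,
including the description of the symmetrized optimal components, by reading
the packing off the odd part of a decomposition.
\end{abstract}

\section{Introduction}

A real function $\varphi$ on an algebra of subsets of $J$ is
\emph{submodular} when
$\varphi(A)+\varphi(B)\ge\varphi(A\cup B)+\varphi(A\cap B)$ for all sets
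$A,B$ in the algebra. The words \emph{increasing} and \emph{decreasing} refer
to inclusion and are meant in the weak sense. The \emph{variation} of
$\varphi$ is the supremum of $\sum_i|\varphi(A_i)-\varphi(A_{i-1})|$ over
finite chains $\varnothing=A_0\subseteq\cdots\subseteq A_r=J$. A
\emph{monotonic sum-decomposition} of $\varphi$ consists of an increasing
submodular $u$ and a decreasing submodular $v$, both zero at $\varnothing$,
with $\varphi=u+v$.

Building on the work of Lov\'asz~\cite{Lovasz} on infinite ground sets,
B\'erczi, Geh\'er, Imolay, Lov\'asz, and Schwarcz~\cite{BGILS} studied
decompositions of set functions into submodular parts. They asked whether
finite variation suffices for a set function to be a difference of two bounded
submodular functions. They also asked how small $u(V)$ can be in a monotonic
sum-decomposition of the cut function of a planar graph on $V$. Wang, Wang,
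and Yue~\cite{WWY} answered both questions. The statements in this
introduction are theirs, and our contribution is to simplify the proofs.

We start with their main theorem. Write $\B$ for the Borel subsets of $[0,1]$
and $\lambda$ for Lebesgue measure. To a \emph{profile} $f:[0,1]\to\R$ we
attach the set function $\Phi_f=f\circ\lambda$ on $\B$.

\begin{theorem}[{\cite[Theorem~1.1]{WWY}}]\label{thm:main}
For a continuous profile $f$, there are bounded submodular $g,h:\B\to\R$ with
$\Phi_f=g-h$ if and only if there are continuous concave
$q_1,q_2:[0,1]\to\R$ with $f=q_1-q_2$.

These conditions fail for some increasing $F\in C^1([0,1])$ with $F(0)=0$,
$F(1)=1$, and $1/2\le F'\le3/2$. For this profile, $\Phi_F$ is increasing, its
variation is one, and $|\Phi_F(A)-\Phi_F(B)|\le\frac32\lambda(A\triangle B)$
whenever $A,B\in\B$.
\end{theorem}

The difficulty is to produce $q_1,q_2$ from $g,h$, which have no assumed
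continuity or symmetry. The proof in~\cite{WWY}, the only earlier one we know,
does this by approximation. It averages over the permutations of a finite
partition, interpolates the resulting sequences, bounds their slopes
uniformly, and extracts limits by the Arzel\`a--Ascoli theorem and a diagonal
argument.

We keep the idea of averaging but dispense with the approximation. Two arcs
of length $t$ on a circle, one shifted from the other by $\delta$, have as
union and intersection arcs of lengths $t+\delta$ and $t-\delta$. Hence an
average of $h$ over all arcs of length $t$ should be concave in $t$. To define
this average without discussing measurability, we borrow the elementary
functional behind Banach's generalized integral
\cite[Chapter~II, \S3]{Banach}. We need only its definition, and not the
Hahn--Banach theorem. The resulting identity holds exactly at each $t$. It
therefore also gives the following extension, for which~\cite{WWY} needs a
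separate local Lipschitz estimate.

\begin{proposition}[{\cite[Proposition~1.3]{WWY}}]\label{prop:general}
Let $f$ be any profile and $(X,\A,m)$ an atomless probability space. Then
$f\circ m$ is a difference of two bounded submodular functions on $\A$ if and
only if $f=q_1-q_2$ on $(0,1)$ for some continuous concave functions
$q_1,q_2$ on $[0,1]$.
\end{proposition}

For the second question, fix a finite simple graph $G=(V,E)$ and weights
$w\in\R_{\ge0}^E$ of total $W$. Let $d_w(S)$ be the weight of the edges with
exactly one end in $S$. Let $N_G(w)$ be the least value of $u(V)$ over the
monotonic sum-decompositions $d_w=u+v$, and call a decomposition
\emph{optimal} if it has this value. We regard edges and triangles as vertex
sets and write $\T$ for the set of triangles. A \emph{fractional triangle
packing}, or \emph{packing} for short, is a vector $p\in\R_{\ge0}^{\T}$ with
$\sum_{T\supseteq e}p_T\le w_e$ for each edge $e$. The largest possible value
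of $\sum_Tp_T$ is denoted by $\nu_w^*(G)$. The bound
$N_G(w)\le W-\nu_w^*(G)$ is due to B\'erczi et
al.~\cite[Corollary~7.8]{BGILS}. The next theorem shows in particular that it
is exact for planar graphs.

\begin{theorem}[{\cite[Theorem~1.4]{WWY}}]\label{thm:graphs}
A graph $G$ satisfies $N_G(w)=W-\nu_w^*(G)$ for all $w\in\R_{\ge0}^E$
precisely when it has no subgraph $K_5$.

For such a graph and any $w\in\R_{\ge0}^E$, let $\mathcal F$ be the set of
increasing submodular $f:2^V\to\R$ with $f(\varnothing)=0$, $f(V)=N_G(w)$, and
\begin{equation}\label{eq:cut}
 d_w(S)=f(S)+f(V\setminus S)-f(V)\qquad(S\subseteq V).
\end{equation}
Then $\mathcal F$ is in bijection with the set of maximum packings. If
$d_w=u+v$ is optimal, its symmetrization
$\bar u(S)=\frac12\bigl(u(S)+v(V\setminus S)-v(V)\bigr)$ lies in $\mathcal F$.
In particular, $\bar u(V)=u(V)$.
\end{theorem}

The proof in~\cite{WWY} first symmetrizes the decomposition and expands it in
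$0/1$ variables. It then eliminates the quartic terms and solves for the
quadratic ones. We expand $u(S)-u(V\setminus S)$ in $\pm1$ variables, so terms
of even degree never appear. The restriction to cliques goes back
to~\cite[Lemma~7.2]{BGILS}, and the idea that cubic coefficients form a
packing is from~\cite{WWY}.

Section~\ref{sec:prelim} recalls elementary facts.
Section~\ref{sec:diff} proves Theorem~\ref{thm:main} and
Proposition~\ref{prop:general}, and Section~\ref{sec:cuts}, which is
independent of it, proves Theorem~\ref{thm:graphs}. No result
of~\cite{BGILS} or~\cite{WWY} is assumed. We do not revisit the other results
of~\cite{WWY}, such as the curvature and block formulas or the classification
for $K_4$-free graphs.

\section{Preliminaries}\label{sec:prelim}

Both lemmas below are classical. For the first,
see~\cite[Example~3.2]{Lovasz}; the second goes back to
Jensen~\cite{Jensen}.

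\begin{lemma}\label{lem:measure}
If $m$ is a finite measure on $J$ and $q$ is concave on $[0,m(J)]$, then
$q\circ m$ is submodular.
\end{lemma}

\begin{proof}
Put $a=m(A\cap B)$ and $b=m(A\cup B)$. For some $\tau\in[0,1]$ we have
$m(A)=(1-\tau)a+\tau b$ and $m(B)=\tau a+(1-\tau)b$. Add the concavity
inequalities at these two points.
\end{proof}

\begin{lemma}\label{lem:midpoint}
Let $q:[0,1]\to\R$ be bounded, with $2q(t)\ge q(t-\delta)+q(t+\delta)$
whenever $t\pm\delta\in[0,1]$. Then $q$ is concave, and it agrees on $(0,1)$
with a continuous concave function on $[0,1]$.
\end{lemma}

\begin{proof}
Fix $a<b$. After subtracting an affine function, assume $q(a)=q(b)=0$, and put
$c=\inf_{[a,b]}q>-\infty$. Every $t\in[a,b]$ is the midpoint of an endpoint
and a point of $[a,b]$, so $q(t)\ge c/2$. Thus $c\ge c/2$, that is, $c\ge0$.
This is concavity. A bounded concave function is continuous on $(0,1)$ and
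monotone near each endpoint, so it has finite limits at $0$ and $1$. Taking
these as endpoint values gives a continuous concave function.
\end{proof}

For graph cuts only, we identify $S\subseteq V$ with the vector
$x\in\{-1,1\}^V$ that equals $1$ exactly on $S$. Then $V\setminus S$
corresponds to $-x$, and $V$ to the all-ones vector $\one$. Every function
$\varphi$ on this cube is given by a unique multilinear
polynomial~\cite[Chapter~1]{ODonnell}. By multilinearity, its derivatives at
the point $S$ are
\begin{align*}
 2\,\partial_i\varphi&=\varphi(S\cup\{i\})-\varphi(S\setminus\{i\}),\\
 4\,\partial_i\partial_j\varphi&=\varphi(R\cup\{i,j\})-\varphi(R\cup\{i\})
      -\varphi(R\cup\{j\})+\varphi(R),
\end{align*}
where $i\ne j$ and $R=S\setminus\{i,j\}$. Hence a submodular $\varphi$ has
$\partial_i\partial_j\varphi\le0$ on the cube.

\section{Bounded submodular differences}\label{sec:diff}

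For $s\in\R$ and $t\in[0,1]$, let the \emph{arc} $I(s,t)\subseteq[0,1)$ be the
interval $[s,s+t)$ reduced modulo one. It has measure $t$. For a bounded
function $h:\B\to\R$, define
\begin{equation}\label{eq:mean}
 \widehat h(t)=\sup_{\xi}\ \inf_{s\in\R}\ \E\,h\bigl(I(s+\xi,t)\bigr)
 \qquad(0\le t\le1),
\end{equation}
where $\xi$ runs over the real random variables with finitely many values.
Each expectation is a finite weighted average, so
$\inf h\le\widehat h\le\sup h$. The next lemma is the heart of the proof. Its
device of adding independent shifts is the one by which Banach showed that his
functional is subadditive.

\begin{lemma}\label{lem:arcs}
If $h$ is bounded and submodular, then $\widehat h$ is concave.
\end{lemma}

\begin{proof}
Let $\delta\ge0$ and $t\pm\delta\in[0,1]$. For any $r\in\R$, the intervals
$[r,r+t)$ and $[r+\delta,r+\delta+t)$ lie in $[r,r+1)$, on which reduction
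modulo one is injective. So $I(r,t)$ and $I(r+\delta,t)$ have union
$I(r,t+\delta)$ and intersection $I(r+\delta,t-\delta)$, and
\[
 h\bigl(I(r,t)\bigr)+h\bigl(I(r+\delta,t)\bigr)
 \ge h\bigl(I(r,t+\delta)\bigr)+h\bigl(I(r+\delta,t-\delta)\bigr).
\]
Take independent random variables $\xi,\eta,\zeta$, where $\xi$ and $\eta$
have arbitrary finitely supported distributions and $\zeta$ is uniform on
$\{0,\delta\}$. Substituting $r=s+\xi+\eta$ and taking expectations, we get,
for every $s\in\R$,
\begin{align*}
 2\,\E\,h\bigl(I(s+\xi+\eta+\zeta,t)\bigr)
 &\ge\E\,h\bigl(I(s+\xi+\eta,t+\delta)\bigr)
    +\E\,h\bigl(I(s+\delta+\xi+\eta,t-\delta)\bigr)\\
 &\ge\inf_{s'}\E\,h\bigl(I(s'+\xi,t+\delta)\bigr)
    +\inf_{s'}\E\,h\bigl(I(s'+\eta,t-\delta)\bigr).
\end{align*}
In the second step we conditioned on $\eta$ in the first term and on $\xi$ in
the second. The last line does not depend on $s$, and $\xi+\eta+\zeta$ is
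allowed in~\eqref{eq:mean}. Therefore the last line is at most
$2\widehat h(t)$. Taking suprema over $\xi$ and $\eta$ gives
$2\widehat h(t)\ge\widehat h(t+\delta)+\widehat h(t-\delta)$, and
Lemma~\ref{lem:midpoint} applies.
\end{proof}

\begin{proof}[Proof of the scalar criterion in Theorem~\ref{thm:main}]
Let $\Phi_f=g-h$ with $g,h$ bounded and submodular. On every arc of length
$t$, the function $g$ exceeds $h$ by the same constant $f(t)$. Hence
\begin{equation}\label{eq:difference}
 f=\widehat g-\widehat h\qquad\text{on }[0,1].
\end{equation}
By Lemmas~\ref{lem:arcs} and~\ref{lem:midpoint}, $\widehat g$ and $\widehat h$
agree on $(0,1)$ with continuous concave functions $q_1$ and $q_2$ on $[0,1]$.
As $f$ is continuous, $f=q_1-q_2$ holds at the endpoints too. Conversely, if
$f=q_1-q_2$ with $q_1,q_2$ continuous and concave, then
$\Phi_f=\Phi_{q_1}-\Phi_{q_2}$, and both terms are bounded and submodular by
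Lemma~\ref{lem:measure}.
\end{proof}

The counterexample is a minor variant of the one in~\cite{WWY}. It rests on
the familiar fact that the derivative of a difference of concave functions has
locally bounded variation; see Hartman~\cite{Hartman}.

\begin{proof}[Proof of the counterexample in Theorem~\ref{thm:main}]
Put $\psi(x)=x\cos(\pi/x)$ for $0<|x|\le1/2$ and $\psi(0)=0$, and let
\[
 F(t)=t+\int_0^t\psi(s-\tfrac12)\,ds.
\]
Since $\psi$ is continuous and odd with $|\psi|\le1/2$, we have
$F\in C^1([0,1])$, $F(0)=0$, $F(1)=1$, and $1/2\le F'\le3/2$. So $F$ and
$\Phi_F$ are increasing, every variation sum of $\Phi_F$ telescopes to one,
and
\[
 |\Phi_F(A)-\Phi_F(B)|\le\tfrac32|\lambda(A)-\lambda(B)|
 \le\tfrac32\lambda(A\triangle B).
\]
Suppose that $F=q_1-q_2$ with $q_1,q_2$ concave. Their right derivatives are
finite and decreasing on $[1/2,3/4]$, so $F'$ has bounded variation there. But
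$F'(\frac12+\frac1n)=1+(-1)^n/n$ for $n\ge4$, and the harmonic series
diverges. This contradiction and the scalar criterion complete the proof.
\end{proof}

Continuity of $f$ was not used in deriving~\eqref{eq:difference}, so the
general statement needs very little more.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
An atomless probability space carries a measurable map $U:X\to[0,1]$ with
distribution $\lambda$; see~\cite[Appendix~A]{FS}. If $f\circ m=g-h$ with
$g,h$ bounded and submodular, then $B\mapsto g(U^{-1}B)$ and
$B\mapsto h(U^{-1}B)$ are bounded and submodular on $\B$, with difference
$\Phi_f$. Applying~\eqref{eq:difference} and Lemmas~\ref{lem:arcs}
and~\ref{lem:midpoint} to them gives $q_1,q_2$.

Conversely, let $f=q_1-q_2$ on $(0,1)$. Lowering an endpoint value of a
concave function keeps it concave. At each endpoint, lower $q_1$ or $q_2$ so
that $f=q_1-q_2$ holds there as well, and apply Lemma~\ref{lem:measure}.
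\end{proof}

\section{Monotonic decompositions of graph cuts}\label{sec:cuts}

Put $w_{ij}=0$ when $ij$ is not an edge, and write
$\deg_w(i)=\sum_{e\ni i}w_e$ and $x_T=\prod_{i\in T}x_i$. If $f$ is increasing
and submodular, vanishes at $\varnothing$, and satisfies~\eqref{eq:cut}, then
$u=f$ and $v(S)=f(V\setminus S)-f(V)$ form a monotonic sum-decomposition of
$d_w$.

We first recall the construction of~\cite[Theorem~7.7]{BGILS}. For nonempty
$Q\subseteq V$, the function $C_Q(S)=\min\{1,|S\cap Q|\}$ is increasing, and
it is submodular by Lemma~\ref{lem:measure}. For a packing $p$, put
\[
 f_p=\sum_{e\in E}\Bigl(w_e-\sum_{T\supseteq e}p_T\Bigr)C_e
     +2\sum_{T\in\T}p_TC_T.
\]
The quantity $C_Q(S)+C_Q(V\setminus S)-1$ is one if $S$ splits $Q$ and zero
otherwise. A split triangle has exactly two edges in the cut, and any other
triangle has none. Thus $f_p$ satisfies~\eqref{eq:cut}. Since
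$f_p(V)=W-\sum_Tp_T$, we obtain
\begin{equation}\label{eq:upper}
 N_G(w)\le W-\nu_w^*(G).
\end{equation}
The lower bound and its equality case both come from the following lemma.

\begin{lemma}\label{lem:odd}
Let $G$ be $K_5$-free, let $d_w=u+v$ be a monotonic sum-decomposition, and put
$\theta_u(x)=2\bigl(u(x)-u(-x)\bigr)$. Then
$\theta_u=\sum_{i\in V}a_ix_i+\sum_{T\in\T}c_Tx_T$, where
\begin{equation}\label{eq:coefficients}
 \sum_{T\supseteq e}|c_T|\le w_e\quad(e\in E),\qquad
 a_i+\sum_{T\ni i}c_T\ge\deg_w(i)\quad(i\in V).
\end{equation}
\end{lemma}

\begin{proof}
We have $d_w=\frac12\sum_{ij\in E}w_{ij}(1-x_ix_j)$. For $i\ne j$, the
functions $\partial_i\partial_ju$ and $\partial_i\partial_jv$ are therefore
nonpositive on the cube with sum $-w_{ij}/2$. So $\partial_i\partial_ju$ takes
values in $[-w_{ij}/2,0]$, and
\begin{equation}\label{eq:second}
 |\partial_i\partial_j\theta_u(x)|
 =2\,\bigl|(\partial_i\partial_ju)(x)-(\partial_i\partial_ju)(-x)\bigr|
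 \le w_{ij}\qquad(x\in\{-1,1\}^V).
\end{equation}
If $ij$ is not an edge, then $\partial_i\partial_j\theta_u=0$, so no monomial
of $\theta_u$ contains $x_ix_j$. Each monomial is thus supported on a clique.
This clique has odd size because $\theta_u$ is odd, so it is a vertex or a
triangle.

For an edge $ij$, we now have
$\partial_i\partial_j\theta_u=\sum_{T=\{i,j,k\}\in\T}c_Tx_k$. Choosing the
signs $x_k$ in~\eqref{eq:second} to match those of the $c_T$ gives the first
inequality in~\eqref{eq:coefficients}. For the second,
\[
 a_i+\sum_{T\ni i}c_T=\partial_i\theta_u(\one)
 =\bigl(u(V)-u(V\setminus\{i\})\bigr)+u(\{i\})\ge d_w(\{i\})=\deg_w(i),
\]
since $u$ is increasing and $v(\{i\})\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $G$ be $K_5$-free, and apply Lemma~\ref{lem:odd} to any monotonic
sum-decomposition. By~\eqref{eq:coefficients}, $(|c_T|)_{T\in\T}$ is a
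packing, and
\begin{align*}
 u(V)=\tfrac12\theta_u(\one)
 &=\frac12\sum_{i\in V}\Bigl(a_i+\sum_{T\ni i}c_T\Bigr)-\sum_{T\in\T}c_T\\
 &\ge W-\sum_{T\in\T}|c_T|\ \ge\ W-\nu_w^*(G).
\end{align*}
Together with~\eqref{eq:upper}, this proves the formula.

If the decomposition is optimal, equality holds throughout. Then
$c=(c_T)_{T\in\T}$ is nonnegative and is a maximum packing, and
$a_i=\deg_w(i)-\sum_{T\ni i}c_T$. So $c$ determines $\theta_u$. In turn
$\theta_u$ determines the symmetrization, because substituting $v=d_w-u$ gives
\[
 \bar u(S)=\tfrac12\bigl(d_w(S)+u(S)-u(V\setminus S)+u(V)\bigr)
 =\tfrac12d_w(S)+\tfrac14\bigl(\theta_u(S)+\theta_u(V)\bigr).
\]
This also shows that $\bar u=u$ whenever $u$ satisfies~\eqref{eq:cut}.

For a maximum packing $p$ we have $f_p\in\mathcal F$. As
$C_Q=1-\prod_{i\in Q}\frac{1-x_i}2$, the coefficient of $x_T$ is $p_T/4$ in
$f_p$ and $p_T$ in $\theta_{f_p}$. Hence $p\mapsto f_p$ is injective.
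Moreover, an optimal decomposition with cubic coefficients $c$ has
$\theta_u=\theta_{f_c}$, and therefore $\bar u=f_c\in\mathcal F$. Taking
$u\in\mathcal F$ gives $u=\bar u=f_c$, so $p\mapsto f_p$ is onto $\mathcal F$.

Finally, suppose that $G$ contains a $K_5$ on a vertex set $U$. As
in~\cite{WWY}, give its ten edges weight one and all other edges weight zero.
With $k=|S\cap U|$ and $q(y)=y(5-y)$, we have
\[
 d_w(S)=q(k)=q(\min\{k,2\})+\bigl(q(\max\{k,3\})-6\bigr).
\]
By Lemma~\ref{lem:measure}, this is a monotonic sum-decomposition, so
$N_G(w)\le6$. Adding up the edge constraints of a packing gives
$3\nu_w^*(G)\le10$. Thus $W-\nu_w^*(G)\ge20/3>N_G(w)$.
\end{proof}

\section*{Declaration on the use of generative AI}
The proofs and the text of this paper were produced by a large language model.

\begin{thebibliography}{9}
\bibitem{Banach}
S.~Banach, \emph{Th\'eorie des op\'erations lin\'eaires}, Monografie
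Matematyczne~1, Warsaw, 1932.

\bibitem{BGILS}
K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, and T.~Schwarcz, Monotonic
decompositions of submodular set functions, \emph{SIAM J. Discrete Math.}
\textbf{40} (2026), 308--335; arXiv:2406.04728.

\bibitem{FS}
H.~F\"ollmer and A.~Schied, \emph{Stochastic Finance: An Introduction in
Discrete Time}, 3rd ed., de Gruyter, Berlin, 2011.

\bibitem{Hartman}
P.~Hartman, On functions representable as a difference of convex functions,
\emph{Pacific J. Math.} \textbf{9} (1959), 707--713.

\bibitem{Jensen}
J.~L.~W.~V. Jensen, Sur les fonctions convexes et les in\'egalit\'es entre les
valeurs moyennes, \emph{Acta Math.} \textbf{30} (1906), 175--193.

\bibitem{Lovasz}
L.~Lov\'asz, Submodular setfunctions on sigma-algebras, version~2,
arXiv:2302.04704, 2023.

\bibitem{ODonnell}
R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University
Press, 2014.

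\bibitem{WWY}
G.~Wang, L.~Wang, and J.~Yue, Submodular decompositions: a bounded-variation
counterexample and an exact planar cut formula, arXiv:2610.40032, 2026.
\end{thebibliography}

\end{document}
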